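\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\rh}{\widehat r}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Why do the two lattice W-algebras agree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Izosimov and Mar\'i Beffa that
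scalar difference operators and discrete Drinfeld--Sokolov reduction
yield the same Hamiltonian vector fields on twisted polygons, and hence
the same lattice $W_m$-algebra. The proof consists in cutting a polygon
at an edge and moving one half by a linear map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Background}

The classical $W_m$-algebra is the Poisson algebra defined by the second
Adler--Gelfand--Dickey bracket on scalar differential operators of order
$m$. Drinfeld and Sokolov \cite{DS} showed that it also arises by
reduction from first order matrix operators. Pirozerski and
Semenov-Tian-Shansky \cite{PST} proved a $q$-difference analog of this
fact.

On a periodic lattice both constructions lead to twisted polygons.
Mar\'i Beffa and Wang \cite{MW} reduced the twisted bracket of
Semenov-Tian-Shansky \cite{STS,FRS} to the moduli space of such polygons
in $\RP^{m-1}$, and lifted the Hamiltonian flow of each function $f$ to a
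vector field $X^f$ on polygons; see also \cite{CM}, and \cite{Marshall}
for a related family of brackets. Izosimov and Mar\'i Beffa \cite{IM}
extended this construction to $\GL(m)$. They also obtained a bracket, and
a vector field $Y^f$, from scalar difference operators, and their main
theorem says that $X^f=Y^f$.

The proof in \cite{IM} computes both sides in coordinates. One row of
each gradient of $f$ is found at a companion matrix, further entries are
found by a recursion, and the outcome is matched, in three cases, with an
expansion of $Y^f$ in a basis of consecutive vertices. The later paper
\cite{MB} quotes the theorem and works with the same recursion. We know
of no other proof.

Here we replace this computation by one deformation. Cut a polygon
$\gamma$ at an edge adjacent to the vertex $\gamma_s$, and apply to one
half a linear map that moves every vector parallel to $\gamma_s$. On the
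matrix side only one matrix changes. On the scalar side, up to
normalization, only one column of the difference operator changes.
Reading off the derivative of $f$ on each side gives the theorem.
Deformations of this kind are familiar as twisting or bending
\cite{Goldman,KM}, and applying an operator to a truncated solution is
the usual way to build a Green's function. Our contribution is to use
them to compare the two constructions.

To state the result, let $D$ be the difference operator annihilating
$\gamma$, and let $\rho$ be a frame along $\gamma$. Write $\delta\F$ for
the variational derivative of $f$ as a function of the operator, and
$\nabla F,\nabla'F$ for its left and right gradients as a function of the
matrices $\rho_{s+1}^{-1}\rho_s$. The subscripts $\pm$ denote the parts
of an operator of positive and negative degree in the shift.

\begin{theorem}[{\cite[Theorems 1.2 and 4.5]{IM}}]\label{main}
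For every smooth function $f$ on the moduli space of twisted $N$-gons in
$\RR^m$, the vector fields
\[
X^f_s=\tfrac12\,\rho_s\,(\nabla'_sF+\nabla_{s-1}F)\,e_1,
\qquad
Y^f=\tfrac12\big((\delta\F\,D)_+-(\delta\F\,D)_-\big)\gamma
\]
are equal.
\end{theorem}

We show that the two summands agree separately, and in every frame.
Sections~\ref{sec:scalar} and~\ref{sec:matrix} describe the two
constructions. Section~\ref{sec:proof} proves the theorem, using only
Lemmas~\ref{variation} and~\ref{onesite}, which are instances of the
Leibniz rule and the chain rule. It then deduces that the brackets agree,
in both the $\GL(m)$ and the projective case. For that step we need to
know that $X^f$ and $Y^f$ induce the Hamiltonian flows. This is also due
to \cite{IM}, and we include short proofs, so that only definitions are
taken from that paper.

\section{The scalar construction: a bracket on difference operators}
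\label{sec:scalar}

\subsection{Polygons and difference operators}
Fix $m\ge2$ and $N\ge1$. Periodic always means $N$-periodic, and a dot
denotes the derivative at $t=0$. A \emph{polygon} is a sequence
$\gamma=(\gamma_i)_{i\in\Z}$ in $\RR^m$ in which any $m$ consecutive
terms form a basis. It is \emph{twisted} if $\gamma_{i+N}=M\gamma_i$ for
some $M\in\GL(m)$ and all $i$. Let $\M$ be the space of twisted polygons
modulo $\GL(m)$.

Let $\T$ be the shift, $(\T v)_i=v_{i+1}$. A \emph{difference operator}
is a finite sum $Z=\sum_k z^k\T^k$ whose coefficients are real sequences.
We view it as the $\Z\times\Z$ matrix with entries $Z_{i,i+k}=z^k_i$.
Then $Z_+$ and $Z_-$ are its strictly upper and strictly lower triangular
parts. We call $Z$ \emph{banded} if it involves only $\T^0,\dots,\T^m$,
that is, if $Z_{ij}=0$ unless $i\le j\le i+m$. For operators with
periodic coefficients we put $\Tr Z=\sum_{i=1}^NZ_{ii}$, so that
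$\Tr ZZ'=\Tr Z'Z$. We write $\tr$ for the ordinary trace of a matrix with
finitely many nonzero entries.

Every polygon satisfies $D\gamma=0$ for a unique operator of the form
\begin{equation}\label{D}
D=a^0+a^1\T+\dots+a^{m-1}\T^{m-1}-\T^m .
\end{equation}
Here $a^0$ is nowhere zero, and the other coefficients are arbitrary. The
operator $D$ determines $\gamma$ up to $\GL(m)$, and it is periodic
exactly when $\gamma$ is twisted. Thus the $a^k_i$, $1\le i\le N$, are
coordinates on $\M$.

\begin{lemma}\label{variation}
Let $\gamma(t)$ be a family of polygons, twisted or not. If $E$ is a
banded operator with $E\gamma=-D\dot\gamma$, then $\dot D=E+\alpha D$,
where $\alpha$ is the coefficient of $\T^m$ in $E$.
\end{lemma}

\begin{proof}
Differentiating $D\gamma=0$ shows that $E+\alpha D-\dot D$ annihilates
$\gamma$. This operator involves only $\T^0,\dots,\T^{m-1}$, so it is
zero.
\end{proof}

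Let $f$ be a smooth function on $\M$, or on an open subset of $\M$.
Extend it to a function $\F$ on an open set of periodic banded operators
$\sum_{k=0}^m b^k\T^k$ by setting $\F(\alpha D)=f(D)$ for periodic
nowhere zero sequences $\alpha$. Its \emph{variational derivative} at $D$
is the periodic operator
$\delta\F=\sum_{k=0}^m\T^{-k}\,\partial\F/\partial b^k$. Since
$d\F(\alpha D)=0$, we have
\begin{equation}\label{dF}
d\F(E+\alpha D)=\Tr(\delta\F\,E)
\end{equation}
for every periodic banded $E$ and every periodic sequence $\alpha$.

\subsection{The scalar bracket and its polygonal evolutions}
Put $r(Z)=\frac12(Z_+-Z_-)$, and let $\G$ be the extension of a second
function $g$. The scalar bracket on $\M$ and its vector fields are
\begin{gather}
\{f,g\}_1=\Tr\big(r(D\,\delta\F)\,D\,\delta\G
   -r(\delta\F\,D)\,\delta\G\,D\big),\label{scalar}\\
Y^f=r(\delta\F\,D)\,\gamma.\label{Y}
\end{gather}
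The overall sign in \eqref{scalar} is the one used for the comparison in
\cite[Section 4]{IM}; Section 2 of that paper uses the opposite sign.

Let $W_m$ be the space of twisted polygons in $\RP^{m-1}$ modulo
projective transformations. It is the quotient of $\M$ by the rescalings
$\gamma_i\mapsto\beta_i\gamma_i$ with $\beta_{i+N}/\beta_i$ constant.
These conjugate $D$ by $\beta$, up to a periodic left factor. Conjugation
by a sequence commutes with $r$ and preserves diagonal entries, so the
functions on $W_m$ are closed under \eqref{scalar}. They form the
\emph{lattice $W_m$-algebra} of \cite{IM}.

\begin{proposition}\label{Yham}
The derivative of $g$ along $Y^f$ is $\{f,g\}_1$.
\end{proposition}

\begin{proof}
We argue as in \cite{IM}. The periodic operator
$E=r(D\,\delta\F)D-D\,r(\delta\F\,D)$ does not change if $r$ is replaced
by $r\pm\frac12\Id$. The upper sign shows that $E$ has no negative powers
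of $\T$, and the lower sign that it has no powers above $m$. So $E$ is
banded, and $E\gamma=-DY^f$. Apply Lemma~\ref{variation} and \eqref{dF}
to the twisted polygons $\gamma+tY^f$. This gives
$\dot g=\Tr(\delta\G\,E)$, which is \eqref{scalar}.
\end{proof}

\section{The matrix construction: discrete Drinfeld--Sokolov reduction}
\label{sec:matrix}

\subsection{Frames and gradients}
A \emph{frame} along a polygon $\gamma$ is a sequence $\rho_i\in\GL(m)$
with $\rho_ie_1=\gamma_i$. Put
\[
L_i=\rho_{i+1}^{-1}\rho_i .
\]
The sequence $L$ determines $\rho$ and $\gamma$ up to $\GL(m)$, and so it
determines $D$. If $L$ is periodic, then $\gamma$ is twisted. Every
twisted polygon has a frame with periodic $L$, for instance
$\rho_i=(\gamma_i,\dots,\gamma_{i+m-1})$, for which $L_i$ is the inverse
of a companion matrix. Two such frames differ by
$\rho_i\mapsto\rho_ih_i^{-1}$, where $h$ is a periodic sequence in the
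stabilizer $H$ of $e_1$. This identifies $\M$ with the quotient of an
open subset of $\GL(m)^N$ by the gauge action
$L_i\mapsto h_{i+1}L_ih_i^{-1}$ of $H^N$.

Let $F(L)=f(D)$ be the gauge invariant extension of $f$. Its left and
right gradients are the periodic sequences of $m\times m$ matrices
defined by
\begin{equation}\label{grad}
d_sF(\xi L_s)=\tr(\nabla_sF\,\xi),\qquad
d_sF(L_s\xi)=\tr(\nabla'_sF\,\xi),\qquad \xi\in\mathfrak{gl}(m),
\end{equation}
where $d_sF$ is the differential along the factor of $\GL(m)^N$ with
index $s \bmod N$. In particular $\nabla_sF=L_s\,\nabla'_sF\,L_s^{-1}$.

These partial differentials can be computed from deformations that are
not periodic.

\begin{lemma}\label{onesite}
Let $\rho(t)$ be a family of frames such that $L(0)$ is periodic and only
one term $L_c$ of the bi-infinite sequence $L$ depends on $t$. If $E$ is
a banded operator with finitely many nonzero entries and
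$E\gamma=-D\dot\gamma$, then
\[
d_cF(\dot L_c)=\tr(\delta\F\,E).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{variation}, $\dot D=E+\alpha D$ with $\alpha$ finitely
supported. Since
$\rho_i^{-1}\gamma_{i+k}=L_i^{-1}\cdots L_{i+k-1}^{-1}e_1$, the
coefficients $a_i^k$ are functions of $L_i,\dots,L_{i+m-1}$, and they are
the same functions for every $i$. Now give all the terms $L_{c+nN}$,
$n\in\Z$, the velocity $\dot L_c$. By the chain rule, the velocity of $D$
is then the sum of the translates $\T^{nN}(E+\alpha D)\T^{-nN}$. So
\eqref{dF} gives
\[
d_cF(\dot L_c)=\Tr\sum_{n\in\Z}\T^{nN}(\delta\F\,E)\,\T^{-nN}
=\tr(\delta\F\,E).\qedhere
\]
\end{proof}

\subsection{The twisted bracket and its polygonal evolutions}
Let $F,G$ be the extensions of $f,g$, and abbreviate
\[
x_s=\nabla_{s-1}F,\quad x'_s=\nabla'_sF,\quad
y_s=\nabla_{s-1}G,\quad y'_s=\nabla'_sG .
\]
The standard $r$-matrix of $\mathfrak{gl}(m)$ and its skew part are the
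bilinear forms
\[
\rh(\xi,\eta)=\omega(\xi,\eta)+\tfrac12\tr\xi\eta,\qquad
\omega(\xi,\eta)=\tfrac12\sum_{i>j}(\xi_{ij}\eta_{ji}-\eta_{ij}\xi_{ji}).
\]
The twisted bracket of $F$ and $G$, and the vector field associated with
it in \cite[Section 3]{IM}, are
\begin{gather}
\{f,g\}_2=\sum_{s=1}^N\big(\omega(x_s,y_s)+\omega(x'_s,y'_s)
   -\rh(x'_s,y_s)+\rh(y'_s,x_s)\big),\label{twisted}\\
X^f_s=\tfrac12\,\rho_s(x_s+x'_s)\,e_1.\label{X}
\end{gather}
In \cite{IM} the frame is $(\gamma_s,\dots,\gamma_{s+m-1})$. We allow any
frame with periodic $L$. It will follow from Section~\ref{sec:proof} that
neither expression depends on this choice.

\begin{proposition}\label{Xham}
The matrices $x'_s-x_s$ vanish outside the first row, and the derivative
of $g$ along $X^f$ is $\{f,g\}_2$.
\end{proposition}

\begin{proof}
Deform the frame to $\rho_s\exp(tQ_s)$, with $Q$ periodic. Then
$\dot\gamma_s=\rho_sQ_se_1$ and $\dot L_s=L_sQ_s-Q_{s+1}L_s$, so
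\begin{equation}\label{gdot}
\dot g=\sum_{s=1}^N\tr\big(Q_s(y'_s-y_s)\big).
\end{equation}
If all $Q_se_1$ vanish, the polygon does not move. Hence $y'_s-y_s$
vanishes outside the first row, and so does $x'_s-x_s$. By bilinearity,
the summand in \eqref{twisted} equals
\[
\omega(x'_s-x_s,\,y'_s-y_s)+\tfrac12\tr(x_sy'_s-x'_sy_s).
\]
The first term is zero because both arguments are upper triangular. The
sum of the second terms is \eqref{gdot} with $Q_s=\frac12(x_s+x'_s)$,
because $\tr x'_sy'_s=\tr x_{s+1}y_{s+1}$.
\end{proof}

The projective construction of \cite{MW,CM} uses the group $\SL(m)$, or
the locally isomorphic group $\PSL(m)$, and the stabilizer of the line
$\RR e_1$. Its quotient is locally $W_m$. In our conventions, its bracket
is \eqref{twisted} applied to the restrictions of $F,G$ to $\SL(m)^N$,
with gradients taken in $\mathfrak{sl}(m)$. Its vector field on
projective polygons is $\rho_sx_se_1$ modulo $\gamma_s$. When $m$ and $N$
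are coprime, one normalizes the lift to $\RR^m$ by
\[
\Delta_s:=\det(\gamma_s,\dots,\gamma_{s+m-1})=1,
\]
and lifts the vector field so as to preserve this condition. There is at
most one such lift. Indeed, two of them differ by $\lambda_s\gamma_s$,
where $\lambda$ is periodic and $\lambda_s+\dots+\lambda_{s+m-1}=0$. Then
$\lambda$ also has period $m$, so it is constant, and hence zero.

\section{Comparison of the two constructions}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $P=\delta\F\,D$. By \eqref{Y} and \eqref{X} it suffices to show that
\begin{equation}\label{halves}
\rho_s\,\nabla'_sF\,e_1=(P_+\gamma)_s,\qquad
\rho_s\,\nabla_{s-1}F\,e_1=-(P_-\gamma)_s .
\end{equation}
Fix $s$, a row vector $\ell$, and $c\in\{s,s-1\}$. Cut the polygon
between the vertices $c$ and $c+1$, and move the second half:
\[
\rho_j(t)=\rho_j\quad(j\le c),\qquad
\rho_j(t)=(\Id-t\,\gamma_s\ell)\,\rho_j\quad(j>c).
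\]

\emph{The matrix side.} Only $L_c$ changes, and
$\dot L_c=\rho_{c+1}^{-1}\gamma_s\ell\rho_c$. With $\xi=e_1\ell\rho_s$,
this is $L_s\xi$ if $c=s$, and $\xi L_{s-1}$ if $c=s-1$. By \eqref{grad},
\begin{equation}\label{matrixside}
d_cF(\dot L_c)=
\begin{cases}
\ell\,\rho_s\,\nabla'_sF\,e_1, & c=s,\\
\ell\,\rho_s\,\nabla_{s-1}F\,e_1, & c=s-1.
\end{cases}
\end{equation}

\emph{The scalar side.} We have $\dot\gamma_j=-\phi_j\gamma_s$, where
$\phi_j=0$ for $j\le c$ and $\phi_j=\ell\gamma_j$ for $j>c$. Let $E$ be
the matrix whose $s$-th column is $D\phi$ and whose other columns are
zero. Then $E\gamma=-D\dot\gamma$. On each side of the cut, $\phi$ agrees
with a sequence annihilated by $D$. Hence $(D\phi)_i=0$ unless
$i\le c<i+m$, and in that case $i\le s\le i+m$. So $E$ is banded and has
finitely many nonzero entries. By Lemma~\ref{onesite},
\begin{equation}\label{scalarside}
d_cF(\dot L_c)=\tr(\delta\F\,E)=(P\phi)_s
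=\ell\sum_{j>c}P_{sj}\gamma_j .
\end{equation}

For $c=s$ the last sum is $(P_+\gamma)_s$. For $c=s-1$ it is
$-(P_-\gamma)_s$, because $P\gamma=0$. Since $\ell$ is arbitrary,
\eqref{matrixside} and \eqref{scalarside} give \eqref{halves}.
\end{proof}

\begin{corollary}[{cf.\ \cite[Theorem 3.1 and Corollary 4.6]{IM}}]
\leavevmode
\begin{enumerate}
\item The twisted bracket descends to $\M$, and $\{f,g\}_2=\{f,g\}_1$.
\item The bracket of \cite{MW} is the bracket of the lattice
$W_m$-algebra.
\item If $f$ is a function on $W_m$, then $Y^f$ preserves every
$\Delta_s$ and projects to the vector field of \cite{MW}. In particular,
for coprime $m$ and $N$ it is the normalized lift of that field.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Propositions~\ref{Yham} and~\ref{Xham},
$\{f,g\}_2=\{f,g\}_1$. The right side does not involve the frame, which
proves (1).

Now let $f,g$ be functions on $W_m$. Multiplying $L$ by a periodic scalar
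sequence only rescales $\gamma$, so it preserves $F$ and $G$. Their
gradients are therefore traceless. On $\SL(m)^N$ they thus coincide with
the $\mathfrak{sl}(m)$-valued gradients of the restrictions, and (2)
follows from (1).

For (3), Proposition~\ref{Xham} shows that $Y^f_s=X^f_s$ equals
$\rho_sx_se_1$ modulo $\gamma_s$. Put
$\mu_k=\rho_kx'_k\rho_k^{-1}=\rho_{k+1}x_{k+1}\rho_{k+1}^{-1}$. By the
same proposition, the image of $\mu_k-\mu_{k-1}$ lies in $\RR\gamma_k$.
This map is traceless, so it annihilates $\gamma_k$. Hence
$X^f_j=\mu_j\gamma_j$, and for $j\ge s$ this vector differs from
$\mu_s\gamma_j$ by a combination of the $\gamma_k$ with $s<k<j$. Such
terms do not contribute to the derivative of $\Delta_s$, so
$\dot\Delta_s=(\tr\mu_s)\,\Delta_s=0$.
\end{proof}

\end{document}
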